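\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\lrb}[1]{\llbracket #1\rrbracket}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\ax}{\mathrm{ax}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\SE}{\mathrm{SE}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\idd}{id}

\title{The flip symmetry and slice pretzel knots}
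\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Flipping two adjacent columns of a pretzel knot exchanges them. We prove that for $\ell\ge2$ and odd $m\ge 3$ with $m\ne\ell,\ell+1$, the pretzel knot $P(\ell,m,-\ell-1,-m)$ is not smoothly slice, although such a flip makes it ribbon. Together with work of Lecuona and Long, this proves the slice-ribbon conjecture for four-stranded pretzel knots. The proof combines (1) a concordance obstruction coming from the operator $e$ on Khovanov homology with (2) a computation on planar resolutions, where the order of the columns is recorded by the sign in the action of the half twist.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Symmetries can be a source of invariants, but they can also hide information from them. The standard example is Conway mutation, in which a four-ended tangle is cut out of a knot, flipped, and glued back. Mutation preserves the branched double cover. It also preserves the Rasmussen invariant \cite{KWZ19} and reduced Khovanov homology \cite{KWZ26} over every field. A mutant of a slice knot is therefore hard to obstruct from being slice. The known approaches are indirect, using higher branched covers \cite{HKL10,AKPR21} or an auxiliary knot with the same trace \cite{Pic20}.

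This difficulty has held up the slice-ribbon conjecture \cite{Fox62} for pretzel knots, one of its main test families. Greene and Jabuka \cite{GJ11} proved the conjecture for three odd parameters, and Lecuona \cite{Lec15} treated three strands with an even parameter outside an exceptional family. With four or more strands, permuting the parameters can change the knot while fixing its branched double cover. Lecuona \cite{Lec15} and Long \cite{Lon14} showed that a slice four-stranded pretzel knot is a mutant of a ribbon knot, and Lecuona conjectured that only the evident orders of the parameters give ribbon knots. For four strands, what remains is the two-parameter family $P(2n,m,-2n\pm1,-m)$. Miller \cite{Mil17} used twisted Alexander polynomials to show that infinitely many of its members are not even topologically slice, under arithmetic hypotheses which require $m$ to be prime. To our knowledge, the general case was open.

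Throughout the paper, \emph{slice} means smoothly slice, and all parameters of a pretzel knot have absolute value at least $2$. Our main theorem decides every member of the remaining family.

\begin{thm}\label{thm:main}
Let $\ell\ge2$, and let $m\ge3$ be odd. If $m\neq\ell,\ell+1$, then $P(\ell,m,-\ell-1,-m)$ is not slice.
\end{thm}

If $m\in\{\ell,\ell+1\}$, the knot is ribbon. We thus obtain the slice-ribbon conjecture, and Lecuona's prediction, for four strands.

\begin{thm}\label{thm:sr}
For a pretzel knot $K=P(p_1,p_2,p_3,p_4)$, the following are equivalent.
\begin{enumerate}
\item $K$ is slice.
\item $K$ is ribbon.
\item After a cyclic permutation of the parameters, $p_1+p_2=0$ and $p_3+p_4=\pm1$.
\end{enumerate}
\end{thm}

The obstruction comes from the Khovanov complex of the knot itself. Gorsky, Hogancamp and Mellit \cite{GHM24} built an $\mathfrak{sl}_2$ action on $y$-ified HOMFLY-PT homology out of dot-sliding homotopies. Sano \cite{San26} carried the raising operator $e$ over to Khovanov homology, and found by computation that it distinguishes the Conway knot from the Kinoshita--Terasaka knot. We show that $e$ obstructs concordance. Let $\lrb{D}$ be the Khovanov complex of a diagram $D$ over $R=\Q[t]$, in Lee's deformation.

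\begin{thm}\label{thm:e}
For each knot diagram $D$, there is an $R$-linear chain map $e\colon\lrb D\to\lrb D$ of bidegree $(-2,-4)$ with the following property. If $D_0$ and $D_1$ represent concordant knots, then there is a chain map $\Phi\colon\lrb{D_0}\to\lrb{D_1}$ of bidegree $(0,0)$ which satisfies $\Phi e\simeq e\Phi$ and is an isomorphism on homology after inverting $t$.

In particular, the homology of a slice knot has a non-torsion class in bidegree $(0,1)$ that is killed by $e$.
\end{thm}

The construction of $e$ is due to the authors just cited. We give a self-contained account because we need its behavior under cobordisms.

Our proof of Theorem~\ref{thm:main} resembles the argument that Yang \cite{Yan26}, extending work with Chen \cite{CY25}, used to compute the flip map on $\mathfrak{gl}_N$ homology. There, a grading argument first reduces a statement up to homotopy to an equality on planar resolutions. That equality is then checked using the fact that conjugation by the half twist acts on planar webs as the flip, with explicit signs. These signs also appear in work of Elias and Hogancamp \cite{EH24}.

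Our proof has two similar steps. A slice disk for $P(\ell,m,-\ell-1,-m)$ would give a chain map from the tangle with columns $(m,\ell+1)$ to the tangle with columns $(\ell,m)$, compatible with $e$ up to homotopy. For degree reasons, the compatibility is an equality on the resolutions that consist of two horizontal arcs. On these resolutions, moving a generator from one column to the other means moving it across a half twist, and this costs a sign (Lemma~\ref{lem:half twist}). In \cite{Yan26} the signs cancel against those in the combinatorial reflection, and the flip map is trivial. Here they cannot be reconciled with $e$ unless $m\in\{\ell,\ell+1\}$.

\subsection*{Further directions}
Our argument says nothing about topological sliceness, and we do not treat five or more strands. For five odd parameters, Bryant \cite{Bry17} proved that a slice knot is a mutant of a ribbon knot, so the order of the columns is again the issue. It would be interesting to know which orders Theorem~\ref{thm:e} can exclude in general.

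\subsection*{Organization of the paper}
Section~\ref{sec:bg} fixes notation and states the results we quote. Section~\ref{sec:e} defines $e$ and proves Theorem~\ref{thm:e}. Section~\ref{sec:column} computes the ingredients of $e$ on one column. Section~\ref{sec:planar} studies maps between two-column tangles on planar resolutions. Section~\ref{sec:pretzel} proves Theorems~\ref{thm:main} and~\ref{thm:sr}.

\section{Background}\label{sec:bg}

\subsection{Khovanov homology}
We use Bar-Natan's category of dotted cobordisms \cite{BN05} over $R=\Q[t]$. A sphere evaluates to $0$, a sphere with one dot to $1$, two dots on a component equal $t$, and the neck-cutting relation holds. A saddle has quantum degree $-1$ and a dot has quantum degree $-2$. A circle is assigned the algebra $A=R[X]/(X^2-t)$, with $1$ in degree $1$.

For an oriented tangle diagram $T$, let $\lrb T$ be the complex of its cube of resolutions, with the usual shift $h^{-n_+\cdot 0-n_-}q^{n_+-2n_-}$. Bidegrees are written (homological, quantum). A point $p$ on an edge of $T$ gives a dot map $X_p$. If $p$ is an endpoint, then $X_p$ commutes with all morphisms. Brackets $[\,\cdot\,,\cdot\,]$ denote supercommutators, and tensor products follow the Koszul sign rule.

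\begin{thm}[{\cite{Lee05}, \cite[Section 4]{Ras10}}]\label{thm:lee}
A movie for a concordance between two knots induces a chain map of bidegree $(0,0)$, which is an isomorphism on homology after inverting $t$.
\end{thm}

\subsection{Four-ended tangles}
Label the endpoints by compass directions. Let $I$ be the tangle with two horizontal arcs and $B$ the tangle with two vertical arcs, and write $S$ for either saddle between them. Put
\[
g=X_{\NW}-X_{\SW},\qquad u=X_{\NW}-X_{\NE},\qquad v=X_{\NW}+X_{\SE}.
\]
Then $u=0$ on $I$, $g=0$ on $B$, and $S^2=v$. We have
\[
\End(I)=\Q[g,v]/(gv),\qquad \End(B)=\Q[u,v]/(uv),
\]
and $\Hom(I,B)$ and $\Hom(B,I)$ are free over $\Q[v]$ on $S$; cf.\ \cite{KWZ19}. The following identities hold on $I$ and on $B$, hence on every object:
\begin{equation}\label{eq:dots}
\begin{gathered}
X_{\NW}+X_{\SW}=v+u,\qquad X_{\NE}+X_{\SE}=v-u,\qquad 4t=g^2+u^2+v^2,\\
X_{\NW}-X_{\SE}=u+g,\qquad X_{\SW}-X_{\NE}=u-g,\qquad X_{\SW}-X_{\SE}=u.
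\end{gathered}
\end{equation}
Placing tangles side by side gives a monoidal structure $\otimes$ with unit $I$. For the endomorphisms $g$ and $v$ of $I$,
\begin{equation}\label{eq:tensor}
g\otimes\idd_B=\idd_B\otimes\, g=0,\qquad v\otimes\idd_B=v+u,\qquad \idd_B\otimes\, v=v-u.
\end{equation}

\subsection{Concordances and pretzel knots}
A \emph{ribbon concordance} is a concordance without local maxima. It has a movie consisting of Reidemeister moves, births, and saddles that fuse two different components.

If $K_0$ and $K_1$ are concordant, then there are ribbon concordances from both to a common knot $J$ \cite{KSS82}. Indeed, put the minima first and the maxima last, and perform first a set of saddles that fuses the births to $K_0$ along a tree.

The pretzel link $P(p_1,\dots,p_n)$ is obtained by placing vertical columns with $p_1,\dots,p_n$ half twists side by side and closing up. Cyclically permuting or reversing the parameters preserves the unoriented link, and negating them gives the mirror. For $n=4$, it is a knot exactly when one parameter is even and the others are odd.

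\begin{thm}[{\cite[Theorem 1.1]{Lec15}, \cite{Lon14}; see also \cite{Mil17}}]\label{thm:LL}
The parameters of a slice four-stranded pretzel knot can be reordered to $(m,-m,k,-k\pm1)$ for some integers $m$ and $k$.
\end{thm}

\section{The operator $e$}\label{sec:e}

Let $T$ be an oriented tangle diagram with a checkerboard coloring. For a point $p$ on an edge, put $x_p=X_p$ if the region to the left of the edge is black, and $x_p=-X_p$ otherwise.

For a crossing $c$, let $\chi_c$ be the endomorphism of $\lrb T$ that runs backwards along the edges of the cube in direction $c$. On each such edge it is the reversed saddle, with the same sign as the differential. The maps $\chi_c$ have bidegree $(-1,-2)$, anticommute, square to zero, and commute with dots. If $p$ and $p'$ lie on opposite edges at $c$, then
\[
[d,\chi_c]=X_p+X_{p'},\qquad (X_p-X_{p'})\chi_c=0.
\]
The first identity is neck cutting, and the second holds because a saddle is connected.

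Each crossing $c$ has two \emph{passages}, one for each strand through it. For a passage $k$ from $p$ to $p'$, let $\xi_k=\pm\chi_c$, with the sign that appears in $x_{p'}=\pm X_{p'}$. This sign changes from $p$ to $p'$, so
\begin{equation}\label{eq:passage}
[d,\xi_k]=x_{p'}-x_p,\qquad (x_p+x_{p'})\xi_k=0.
\end{equation}
The two outgoing edges at $c$ have opposite signs, so the two passages at $c$ give opposite maps.

Choose finitely many \emph{cut points} on the edges of $T$, at least one on each closed component. They divide $T$ into oriented \emph{arcs}. For an arc $\alpha$, let $x_\alpha^-$ and $x_\alpha^+$ be the signed dots at its start and end, and put
\[
\delta_\alpha=x_\alpha^+-x_\alpha^-,\qquad \xi_\alpha=\sum_k\xi_k,\qquad U_\alpha=\sum_{k<l}\xi_k\xi_l.
\]
The sums are over the passages of $\alpha$, ordered by the orientation.

\begin{lem}\label{lem:identities}
We have $\sum_\alpha\xi_\alpha=0$, \ $[d,\xi_\alpha]=\delta_\alpha$, \ and \ $[d,U_\alpha]=-(x_\alpha^-+x_\alpha^+)\xi_\alpha$.
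\end{lem}

\begin{proof}
The first two identities follow from the discussion above. Let $x_0,\dots,x_N$ be the signed dots along $\alpha$. Then
\[
[d,U_\alpha]=\sum_l(x_{l-1}-x_0)\xi_l-\sum_k(x_N-x_k)\xi_k=\sum_k(x_{k-1}+x_k)\xi_k-(x_0+x_N)\xi_\alpha,
\]
and the last sum vanishes by \eqref{eq:passage}.
\end{proof}

\begin{defn}
For a knot diagram with one cut point, and hence one arc $\alpha$, we set $e=U_\alpha$.
\end{defn}

In this case $\xi_\alpha=0$, so $e$ is a chain map. It does not depend on the checkerboard coloring.

A concordance passes through links, where $\sum U_\alpha$ need not be a chain map. To correct this we use the deformation of \cite{BS15,GH22}, as in \cite{GHM24}. Take variables $y_\alpha$ of bidegree $(2,2)$, write $\partial_\alpha=\partial/\partial y_\alpha$, and let $\cP\subset\Q[y_\alpha]$ be the subring generated by the differences $y_\alpha-y_\beta$. On $\lrb T\otimes\cP$, define
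\[
\bd=d+\sum_\alpha y_\alpha\xi_\alpha,\qquad \be=\sum_\alpha\bigl(U_\alpha-(x_\alpha^-+x_\alpha^+)\partial_\alpha\bigr).
\]
The coefficients of $\bd$ lie in $\cP$ because $\sum\xi_\alpha=0$. By Lemma~\ref{lem:identities},
\[
\bd^2=\sum_\alpha y_\alpha\delta_\alpha,\qquad [\bd,\xi_\alpha]=\delta_\alpha,\qquad [\bd,\partial_\alpha]=-\xi_\alpha,\qquad [\bd,\be]=0.
\]
A link diagram with exactly one cut point on each component is called \emph{based}. In that case $\bd^2=0$. For a based knot diagram we have $\cP=\Q$, $\bd=d$ and $\be=e$.

Suppose that the arcs of two diagrams $T$ and $T'$ are identified. We call a $\cP$-linear map $F\colon\lrb T\otimes\cP\to\lrb{T'}\otimes\cP$ of bidegree $(0,0)$ \emph{compatible} if it commutes with $\bd$ and with all $x^\pm_\alpha$, and $[\be,F]=[\bd,H]$ for some $\cP$-linear $H$. Note that $[\be,F]$ is itself $\cP$-linear.

\begin{lem}\label{lem:local}
Let $T$ and $T'$ be the two local tangles of a Reidemeister move, without cut points. The usual homotopy equivalence $f\colon\lrb T\to\lrb{T'}$ is the constant term of a compatible map $F$.
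\end{lem}

\begin{proof}
Forgetting orientations, $T$ is isotopic to a braid, and the complex of a braid is invertible. Hence the homology of $\mathcal H=\Hom(\lrb T,\lrb{T'})$ is concentrated in homological degree $0$. The curvatures $\bd^2$ of $T$ and $T'$ agree and are central, so $[\bd,-]$ is a differential on $\mathcal H\otimes\cP$.

Filter this complex by the degree in the $y_\alpha$. The filtration is finite in each homological degree. The first page of the spectral sequence is $H^0(\mathcal H)\otimes\cP$, which lies in even nonnegative homological degrees. So the spectral sequence degenerates, and $f$ extends to a cycle $F$. The cycle $[\be,F]$ has homological degree $-2$, so it is a boundary.
\end{proof}

\begin{lem}\label{lem:glue}
Let $F$ be compatible, and suppose that in both diagrams an arc $\alpha$ ends at the cut point where a different arc $\beta$ begins. After erasing this cut point, the map $F|_{y_\alpha=y_\beta}$ is compatible.
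\end{lem}

\begin{proof}
The new arc has homotopies $\xi_\alpha+\xi_\beta$ and $U_\alpha+U_\beta+\xi_\alpha\xi_\beta$, and its derivative is induced by $\partial_\alpha+\partial_\beta$. So the new operator $\be$ is induced by $\be+\Theta$, where
\[
\Theta=\xi_\alpha\xi_\beta-\delta_\beta\partial_\alpha+\delta_\alpha\partial_\beta.
\]
Put $F_\alpha=[\partial_\alpha,F]$. Differentiating $[\bd,F]=0$ gives $[\xi_\alpha,F]=-[\bd,F_\alpha]$, and likewise for $\beta$. Therefore
\[
[\Theta,F]=-\xi_\alpha[\bd,F_\beta]-[\bd,F_\alpha]\xi_\beta-\delta_\beta F_\alpha+\delta_\alpha F_\beta=[\bd,\ \xi_\alpha F_\beta-F_\alpha\xi_\beta].
\]
This homotopy is $\cP$-linear, so we may set $y_\alpha=y_\beta$.
\end{proof}

\begin{prop}\label{prop:ribbon}
The chain map induced by a movie for a ribbon concordance between knots commutes with $e$ up to $R$-linear homotopy.
\end{prop}

\begin{proof}
We lift each step of the movie to an $R$-linear chain map between the complexes $(\lrb D\otimes\cP,\bd)$ of based diagrams. Each lift will commute with $\be$ up to $R$-linear homotopy and will reduce to the usual map at $y=0$. This suffices, since $\cP=\Q$ at both ends of the movie.

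\emph{Moving a base point.} Move the base point of a component $\alpha$ forward across one passage, with homotopy $\xi_1$. Then $U_\alpha$ changes by $-2\xi_1\xi_\alpha$, and $x_\alpha^\pm$ changes by $[d,\xi_1]$. So $\be$ changes by $-2[\bd,\xi_1\partial_\alpha]$, and the identity map is a lift.

\emph{Reidemeister moves.} Move the base points off the disk of the move, and add cut points where the link meets its boundary. Extending the map of Lemma~\ref{lem:local} by the identity outside the disk gives a compatible map. Now erase the added cut points one at a time, using Lemma~\ref{lem:glue}.

\emph{Births.} The usual map, tensored with the inclusion of polynomial rings, commutes with $\bd$ and $\be$. Its image does not involve the new variable.

\emph{Fusions.} Suppose that a saddle joins components $\alpha\neq\beta$, and put their base points at its feet. The two feet have the same checkerboard sign, so $x^\pm_\alpha$ and $x^\pm_\beta$ agree on the saddle. Let $G$ be the saddle map followed by the specialization $y_\alpha=y_\beta$. It commutes with $\bd$, and $\be G-G\be=G\xi_\alpha\xi_\beta$. Finally, $\xi_\alpha\xi_\beta=[\bd,\xi_\alpha\partial_\beta]$, since $\delta_\alpha=0$ on a based diagram.
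\end{proof}

Let $T$ and $T'$ be diagrams with the same $2n$ oriented endpoints, whose checkerboard colorings agree at the boundary. Let $T^\vee$ be the mirror image of $T$ obtained by reflecting in a line of the plane, with its orientation reversed. Gluing corresponding endpoints gives a link diagram $T^\vee\cup T'$.

\begin{lem}\label{lem:pairing}
There is an isomorphism $\lrb{T^\vee\cup T'}\cong q^n\Hom(\lrb T,\lrb{T'})$. Under it, $\chi_c$ acts by $f\mapsto\chi_cf$ if $c$ is in $T'$, and by $f\mapsto(-1)^{|f|}f\chi_c$ if $c$ is in $T^\vee$. For an arc $\alpha$ of $T$, the operator $U$ of the corresponding arc of $T^\vee$ acts by $f\mapsto-fU_\alpha$.
\end{lem}

\begin{proof}
The isomorphism is standard. At each vertex, it identifies cobordisms between two crossingless tangles with the state space of their union. It takes saddles to pre- and post-composition with saddles.

On each edge of the cube, the stated operators are therefore $\pm$ the reversed saddle. The signs are right because $[d,\chi_c]=X_p+X_{p'}$ holds for the stated operators, with the differential $f\mapsto df-(-1)^{|f|}fd$. The product of the operators for crossings $c$ and $c'$ of $T^\vee$ is $f\mapsto f\chi_c\chi_{c'}$. The passages of $T^\vee$ occur in the opposite order, which gives the last claim.
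\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:e}]
Choose ribbon concordances from both knots to a knot with diagram $J$. The first gives a map $\lrb{D_0}\to\lrb J$. The reflection of the second gives a map $\lrb{D_1^\vee}\to\lrb{J^\vee}$. Both have the required properties, by Theorem~\ref{thm:lee} and Proposition~\ref{prop:ribbon}.

By Lemma~\ref{lem:pairing} with $T'$ empty, $\lrb{D^\vee}$ is the dual of $\lrb D$ over $R$, and its operator $e$ is the negative of the transpose. So the transpose $\lrb J\to\lrb{D_1}$ of the second map also has the required properties. Let $\Phi$ be the composition.

For the last statement, let $D_0$ be the crossingless unknot, on which $e=0$, and take the class of $\Phi(1)$.
\end{proof}

\section{A single column}\label{sec:column}

Let $\Tw_\ell$ be the column consisting of two vertical strands with $\ell\ge 2$ positive crossings. Both strands are oriented upwards, in which case we put $\theta=1$, or both downwards, in which case $\theta=-1$. The regions to the left and right of the column are colored black. Thus $x_p=\theta X_p$ at the two left endpoints, and $x_p=-\theta X_p$ at the two right endpoints.

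Let $M_\ell$ be the complex
\[
B\xrightarrow{\ S\ }I\xrightarrow{\ g\ }I\xrightarrow{\ v\ }I\xrightarrow{\ g\ }\cdots\longrightarrow I
\]
with $\ell$ copies of $I$. We name them $w_0,\dots,w_{\ell-1}$, and interpret $w_k$ as zero for $k\ge\ell$. We place $B$ in bidegree $(-1,0)$ and $w_k$ in bidegree $(k,2k+1)$. Delooping and Gaussian elimination give the well-known equivalence $\lrb{\Tw_\ell}\simeq hq^\ell M_\ell$; see \cite[Section 6.2]{Kho00}. It is realized by chain maps $\iota$ from $M_\ell$ and $\pi$ to $M_\ell$ with $\pi\iota=\idd$.

Let $\xi$ be the homotopy $\xi_\alpha$ of the strand through $\NW$, so that the other strand has homotopy $-\xi$. Let $U$ be the sum of the operators $U_\alpha$ of the two strands. The strand through $\NW$ has its other end at $\SE$ if $\ell$ is odd, and at $\SW$ if $\ell$ is even. Lemma~\ref{lem:identities} and \eqref{eq:dots} therefore give
\begin{equation}\label{eq:column}
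[d,\xi]=r,\qquad [d,U]=-2\theta r'\xi,\qquad\text{where }(r,r')=\begin{cases}(v,g)&\ell\text{ odd},\\(g,v)&\ell\text{ even}.\end{cases}
\end{equation}
Since $g$ and $v$ are central, $\pi\xi\iota$ and $\pi U\iota$ satisfy the same equations on $M_\ell$. We denote them again by $\xi$ and $U$.

\begin{lem}\label{lem:column}
On $M_\ell$ we have
\[
\xi w_k=\begin{cases}w_{k-1}&\ell-k\text{ odd},\\0&\ell-k\text{ even}\end{cases}\quad(1\le k<\ell),\qquad
Uw_k=-2\theta\Bigl\lceil\frac{\ell-k}2\Bigr\rceil w_{k-2}\quad(2\le k<\ell).
\]
\end{lem}

\begin{proof}
For degree reasons, $\xi w_k=\lambda_kw_{k-1}$ and $Uw_k=\mu_kw_{k-2}$ for rational numbers $\lambda_k$ and $\mu_k$. Put $\lambda_\ell=\mu_\ell=0$. The differential from $w_k$ to $w_{k+1}$ is $r_k$, where $r_k=r$ if $\ell-k$ is even and $r_k=r'$ if $\ell-k$ is odd.

The first equation in \eqref{eq:column} reads $\lambda_kr_{k-1}+\lambda_{k+1}r_k=r$. It determines $\lambda_k$, because $g$ and $v$ are linearly independent. The second reads $(\mu_k-\mu_{k+1})r_k=-2\theta\lambda_kr'$. Hence $\mu_k-\mu_{k+1}=-2\theta\lambda_k$, and summing gives the formula.
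\end{proof}

\section{Planar resolutions}\label{sec:planar}

In this section we study an arbitrary chain map of bidegree $(0,0)$
\[
f\colon Z=M_{\ell_1}\otimes M_{\ell_2}\longrightarrow Z'=M_{\ell_1'}\otimes M_{\ell_2'}.
\]
We assume that $\ell_1,\ell_2,\ell_2'\ge3$ and $\ell_1'\ge2$, and that each of $Z$ and $Z'$ has at least one column of odd length. The operator $e$ plays no role yet.

Apart from $B\otimes B$ in homological degree $-2$, the complex $Z$ has two kinds of summands.
\begin{itemize}
\item The summands $w_k\otimes w_l$ are copies of $I$, in bidegrees of the form $(i,2i+2)$. Let $V$ be the $\Q$-vector space with this basis.
\item The summands $B\otimes w_k$ and $w_k\otimes B$ are copies of $B$, in bidegrees of the form $(i,2i+3)$. Let $W$ be the $\Q$-vector space with this basis.
\end{itemize}
We write
\[
\one=w_0\otimes w_0,\qquad w_k^{(1)}=w_k\otimes w_0,\qquad w_k^{(2)}=w_0\otimes w_k,
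\]
and let $V_{\ax}\subset V$ be the span of these vectors. We use primes for the corresponding spaces of $Z'$.

The differential has no component from $V$ to $W$. Its other components are as follows.
\begin{itemize}
\item On $V$ it is $g\,d_g+v\,d_v$. On one column, $d_g$ and $d_v$ send $w_k$ to $w_{k+1}$ for even and odd $k$ respectively, and vanish otherwise. They extend to $V$ with Koszul signs.
\item From $W$ to $V$ it is $S\cdot s$, where $s(B\otimes w_k)=w_k^{(2)}$ and $s(w_k\otimes B)=(-1)^kw_k^{(1)}$. The image of $s$ is $V_\ax$.
\item On $W$, by \eqref{eq:tensor}, it vanishes for even $k$, and for odd $k$ it is
\begin{equation}\label{eq:WW}
B\otimes w_k\mapsto(u-v)\,B\otimes w_{k+1},\qquad w_k\otimes B\mapsto(u+v)\,w_{k+1}\otimes B.
\end{equation}
\end{itemize}

For degree reasons, $f$ has no component from $W$ to $V'$. Its remaining components in homological degrees at least $-1$ are $\varphi\colon V\to V'$, $\psi\colon W\to W'$ and $S\cdot\nu\colon V\to W'$, where $\varphi$, $\psi$ and $\nu$ are rational matrices.

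\begin{lem}\label{lem:phi}
We have $\varphi s=s\psi$, and hence $\varphi(V_\ax)\subset V'_\ax$. Moreover, $\varphi d_g=d_g\varphi$, and $\varphi d_v\equiv d_v\varphi$ modulo $V'_\ax$.
\end{lem}

\begin{proof}
The component of $fd=df$ from $W$ to $V'$ is $S\varphi s=Ss\psi$. The component from $V$ to $V'$ is
\[
g(\varphi d_g-d_g\varphi)+v(\varphi d_v-d_v\varphi-s\nu)=0,
\]
and $g$ and $v$ are linearly independent in $\End(I)$.
\end{proof}

Define rational numbers $a_{ij}$ by $\varphi(w_1^{(j)})=\sum_ia_{ij}w_1^{(i)}$. The next lemma is where the order of the columns enters.

\begin{lem}[The half twist sign]\label{lem:half twist}
We have $\varphi(w_2^{(j)})=\sum_i(-1)^{i+j}a_{ij}\,w_2^{(i)}$.
\end{lem}

\begin{proof}
Let $d_u$ be the coefficient of $u$ in \eqref{eq:WW}. In the component of $fd=df$ from $W$ to $W'$, the term involving $\nu$ is a multiple of $S^2=v$. Comparing coefficients of $u$ in $\End(B)$ thus gives $\psi d_u=d_u\psi$.

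For each $k\ge1$, the map $s$ identifies the span of $w_k\otimes B$ and $B\otimes w_k$ with the span of $w_k^{(1)}$ and $w_k^{(2)}$. It identifies $\psi$ with $\varphi$, and $d_u$ with the map $w_1^{(i)}\mapsto(-1)^iw_2^{(i)}$. The claim follows.
\end{proof}

Modulo $g$, the complex $M_\ell$ splits as a direct sum. One summand is $\sigma=(B\xrightarrow{S}I)$, the complex of a half twist of the two horizontal strands. The others are shifted copies of $N=(I\xrightarrow{v}I)$, together with one copy of $I$ if $\ell$ is even.

\begin{rem}
The generators $w_1^{(1)},w_2^{(1)}$ lie in $N\otimes\sigma$, and $w_1^{(2)},w_2^{(2)}$ lie in $\sigma\otimes N$. Comparing them amounts to conjugating $N$ by the half twist. By \cite[Section 8.1]{Yan26}, this conjugation commutes with one of the two saddles and anticommutes with the other, so it negates $v=S^2$. This is the source of the sign $(-1)^{i+j}$.
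\end{rem}

\begin{lem}\label{lem:vacuum}
If $\varphi(\one)=0$, then $v^nf\simeq0$ for some $n$.
\end{lem}

\begin{proof}
It suffices to show that $f\simeq0$ after inverting $v$. This kills $g$ and $u$, so $Z$ and $Z'$ split into tensor products of $\sigma$, $N$ and $I$. A summand with a factor $N$ is the cone of $v\pm u=v$, so it is contractible. The summands $\sigma\otimes I$ and $I\otimes\sigma$ are contractible because $S$ becomes invertible. The summand $I\otimes I$ does not occur, since one column is odd.

So only the component $\sigma\otimes\sigma\to\sigma\otimes\sigma$ of $f$ matters. It is already a chain map of bidegree $(0,0)$ modulo $g$, before inverting $v$. Since $\sigma$ is invertible, it is homotopic to a rational multiple of the identity. Passing to the quotient by morphisms that factor through $B$ shows that this multiple is the coefficient of $\one$ in $\varphi(\one)$, which is zero.
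\end{proof}

\begin{prop}\label{prop:c}
If $\varphi(\one)=\one$, then there is $c\in\Q$ such that
\begin{align*}
\varphi(w_1^{(1)})&=(1-c)\,w_1^{(1)}-c\,w_1^{(2)},&\varphi(w_1^{(2)})&=c\,w_1^{(1)}+(1+c)\,w_1^{(2)},\\
\varphi(w_2^{(1)})&=(1-c)\,w_2^{(1)}+c\,w_2^{(2)},&\varphi(w_2^{(2)})&=-c\,w_2^{(1)}+(1+c)\,w_2^{(2)}.
\end{align*}
\end{prop}

\begin{proof}
We use Lemma~\ref{lem:phi} throughout. Since $d_g\one=w_1^{(1)}+w_1^{(2)}$, we have
\begin{equation}\label{eq:rows}
a_{11}+a_{12}=a_{21}+a_{22}=1.
\end{equation}
Since $d_gw_1^{(2)}=w_1\otimes w_1=-d_gw_1^{(1)}$, we have $\varphi(w_1\otimes w_1)=(a_{22}-a_{12})\,w_1\otimes w_1$. Next, in $V$,
\[
d_v(w_1\otimes w_1)=w_2\otimes w_1-w_1\otimes w_2\equiv d_g\bigl(w_2^{(1)}-w_2^{(2)}\bigr)\pmod{V_\ax}.
\]
Applying $\varphi$ gives
\[
(a_{22}-a_{12})\,d_v(w_1\otimes w_1)\equiv d_g\varphi\bigl(w_2^{(1)}-w_2^{(2)}\bigr)\pmod{V'_\ax}.
\]
Compare the coefficients of $w_1\otimes w_2$, which is nonzero in $V'/V'_\ax$. On the left the coefficient is $-(a_{22}-a_{12})$. On the right it is $-a_{21}-a_{22}=-1$, by Lemma~\ref{lem:half twist} and \eqref{eq:rows}. Hence $a_{22}=1+a_{12}$. With $c=a_{12}$, the formulas now follow from \eqref{eq:rows} and Lemma~\ref{lem:half twist}.
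\end{proof}

\section{Pretzel knots}\label{sec:pretzel}

Fix $\ell\ge2$ and an odd $m\ge3$, and let
\[
T=\Tw_m\otimes\Tw_{\ell+1},\qquad T'=\Tw_\ell\otimes\Tw_m.
\]
In both tangles, orient the left column upwards and the right column downwards. Then $\SW$ and $\NE$ are incoming, and $x_p=X_p$ at all four endpoints. The diagram $D=T^\vee\cup T'$ represents $P(\ell,m,-\ell-1,-m)$, or its mirror, depending on one's sign convention for the parameters.

We apply Section~\ref{sec:planar} to $Z=M_m\otimes M_{\ell+1}$ and $Z'=M_\ell\otimes M_m$. Since $T$ has one more crossing than $T'$, Lemma~\ref{lem:pairing} gives
\begin{equation}\label{eq:hom}
\lrb D\simeq q\Hom(Z,Z').
\end{equation}

In either tangle, let $\xi_i$ and $U_i$ be the operators $\xi$ and $U$ of the $i$-th column. Let $\xi_T$ and $\xi_{T'}$ be the homotopies of the strands that start at $\SW$. Following these strands through the columns gives
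\begin{equation}\label{eq:xi}
(\xi_T,\xi_{T'})=\begin{cases}(\xi_2-\xi_1,\ \xi_1)&\ell\text{ even},\\(\xi_2,\ \xi_2-\xi_1)&\ell\text{ odd}.\end{cases}
\end{equation}
In the tangle with two odd columns, the strand from $\SW$ ends at $\SE$, so $u\simeq0$. In the other tangle it ends at $\NW$, so $g\simeq0$. By \eqref{eq:dots}, $4t$ therefore acts as $v^2$ on the homology of \eqref{eq:hom}.

The operators $\xi_i$ induce operators on $V$ and $V'$, given by Lemma~\ref{lem:column} and $\xi w_0=0$. On a column of length $n$, define
\[
Ew_k=\Bigl\lceil\frac{n-k}2\Bigr\rceil w_{k-2}\quad(2\le k<n),\qquad Ew_0=Ew_1=0.
\]
Put $\mathsf E=E\otimes1-1\otimes E$, on both $V$ and $V'$.

\begin{prop}\label{prop:equation}
If $D$ represents a slice knot, then there is a chain map $f\colon Z\to Z'$ of bidegree $(0,0)$ with $\varphi(\one)=\one$ and
\begin{equation}\label{eq:key}
\mathsf E\varphi(w)-\varphi(\mathsf Ew)=\pm\,\xi_{T'}\varphi(\xi_Tw)\qquad\text{for all }w\in V_\ax.
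\end{equation}
\end{prop}

\begin{proof}
We first describe $e$. Let $U_T$ be the sum of the operators $U_\alpha$ of the two strands of $T$, and define $U_{T'}$ likewise. Each is $U_1+U_2$ plus a multiple of $\xi_1\xi_2$.

Put the cut point of $D$ at $\SW$. The knot then runs through a strand of $T'$, a strand of $T^\vee$, the other strand of $T'$, and the other strand of $T^\vee$. The homotopies of these four arcs have the form $\zeta,\eta,-\zeta,-\eta$, where $\zeta$ and $\eta$ anticommute and square to zero. The sum of their ordered pairwise products is $2\zeta\eta$. So by Lemma~\ref{lem:pairing}, on maps of homological degree $0$,
\begin{equation}\label{eq:e}
e(f)=U_{T'}f-fU_T\pm2\,\xi_{T'}f\xi_T.
\end{equation}
After expanding, each term involves at most one operator from each of the four columns. Since $\pi\iota=\idd$ on each column, the operator induced by $e$ on $\Hom(Z,Z')$ is given by the same formula, with the operators of Lemma~\ref{lem:column}.

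By Theorem~\ref{thm:e} and \eqref{eq:hom}, there is a chain map $f\colon Z\to Z'$ of bidegree $(0,0)$ that is not $t$-torsion in homology and satisfies $e(f)=[d,H]$. Here $H$ has bidegree $(-3,-4)$. As $4t$ acts as $v^2$, Lemma~\ref{lem:vacuum} gives $\varphi(\one)\ne0$. We rescale $f$ so that $\varphi(\one)=\one$.

Now pass to the quotient by morphisms that factor through $B$, so that only $V$ and $V'$ remain. All their generators lie in bidegrees $(i,2i+2)$. An entry of $H$ from $V$ to $V'$ would be an endomorphism of $I$ of quantum degree $+2$, so it vanishes. Thus \eqref{eq:e} is zero in the quotient.

Finally, $\xi_1\xi_2$ kills $V_\ax$ and $V'_\ax$. The two columns have $\theta=1$ and $\theta=-1$, so $U_T$ and $U_{T'}$ act on these subspaces as $-2\mathsf E$. Since $\varphi(V_\ax)\subset V'_\ax$, we obtain \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
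Suppose that the knot is slice. Let $f$ be as in Proposition~\ref{prop:equation}, and let $c$ be as in Proposition~\ref{prop:c}.

If $k\equiv\ell-1\pmod2$, then $\xi_Tw_k^{(i)}=0$ by \eqref{eq:xi} and Lemma~\ref{lem:column}. So $\varphi$ commutes with $\mathsf E$ on these vectors. Let $k_0\in\{1,2\}$ have the same parity as $\ell-1$. Both $w_{k_0}^{(1)}$ and $w_{k_0}^{(2)}$ are nonzero in $V'$. Recall also that $\mathsf E$ sends each nonzero $w_k^{(i)}$ with $k\ge2$ to a nonzero multiple of $w_{k-2}^{(i)}$.

\emph{Case 1: $m>\ell+1$.} The vector $w_{\ell+1}^{(1)}$ is nonzero in $V$ and zero in $V'$. Since $\varphi$ preserves degrees and $\varphi(V_\ax)\subset V_\ax'$, the image $\varphi(w_{\ell+1}^{(1)})$ is a multiple of $w_{\ell+1}^{(2)}$. Applying $\mathsf E$ repeatedly shows that $\varphi(w_{k_0}^{(1)})$ is a multiple of $w_{k_0}^{(2)}$. Hence $c=1$, so
\[
\varphi(w_1^{(1)})=-w_1^{(2)},\qquad\varphi(w_2^{(1)})=w_2^{(2)}.
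\]
Evaluate \eqref{eq:key} at $w=w_2^{(1)}$. The left side is
\[
-\frac{m-1}2\,\one-\frac{m-1}2\,\one=-(m-1)\one.
\]
If $\ell$ is odd, the right side vanishes because $\xi_Tw=0$. If $\ell$ is even, it is $\pm\xi_1w_1^{(2)}=0$. This contradicts $m\ge3$.

\emph{Case 2: $m<\ell$.} The vector $w_{\ell-1}^{(2)}$ is nonzero in $V$ and zero in $V'$. As before, $\varphi(w_{k_0}^{(2)})$ is a multiple of $w_{k_0}^{(1)}$. Hence $c=-1$, so
\[
\varphi(w_1^{(2)})=-w_1^{(1)},\qquad\varphi(w_2^{(2)})=w_2^{(1)}.
\]
Evaluate \eqref{eq:key} at $w=w_2^{(2)}$. The left side is
\[
\Bigl\lceil\frac{\ell-2}2\Bigr\rceil\one+\Bigl\lceil\frac{\ell-1}2\Bigr\rceil\one=(\ell-1)\one.
\]
The right side is $0$ if $\ell$ is odd, and $\pm\xi_1w_1^{(1)}=\pm\one$ if $\ell$ is even. This contradicts $\ell>m\ge3$.
\end{proof}

\begin{rem}
Flipping $T$ about the vertical axis gives $\Tw_{\ell+1}\otimes\Tw_m$ and turns $D$ into a ribbon knot. For that order, the truncation $M_{\ell+1}\to M_\ell$ tensored with the identity is a chain map with $c=0$, and the columns of equal length are in the same position. The vertex-wise reflection $w_k\otimes w_l\mapsto(-1)^{kl}w_l\otimes w_k$ identifies the spaces $V$ for the two orders. It commutes with $d_g$ and $d_v$, but anticommutes with $\mathsf E$.
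\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:sr}]
Assume (3). The standard band move between the first two columns cancels them and splits off an unknot. What remains is $P(p_3,p_4)$, the $(2,\pm1)$ torus knot, which is also an unknot. So $K$ is ribbon. Clearly (2) implies (1).

Assume (1). By Theorem~\ref{thm:LL}, the parameters are $m,-m,k,k'$ in some order, with $k+k'=\pm1$. We may take $m>0$, and $m$ is odd because only one parameter is even. If $m$ and $-m$ are cyclically adjacent, then (3) holds.

Otherwise they are opposite. Conditions (1) and (3) are unchanged by mirroring, reversal and cyclic permutation, so we may assume that $K=P(\ell,m,-\ell-1,-m)$ with $\ell\ge2$ and $m\ge3$. By Theorem~\ref{thm:main}, either $m=\ell$ or $m=\ell+1$. In the first case, the last and first parameters cancel and the other two sum to $-1$. In the second case, the middle two parameters cancel and the other two sum to $-1$. So (3) holds in both cases.
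\end{proof}

\begin{thebibliography}{AKPR21}

\bibitem[AKPR21]{AKPR21} P.~Aceto, M.~H.~Kim, J.~Park, and A.~Ray, \emph{Pretzel links, mutation, and the slice-ribbon conjecture}, Math. Res. Lett. \textbf{28} (2021).

\bibitem[BN05]{BN05} D.~Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. \textbf{9} (2005).

\bibitem[BS15]{BS15} J.~Batson and C.~Seed, \emph{A link-splitting spectral sequence in Khovanov homology}, Duke Math. J. \textbf{164} (2015).

\bibitem[Bry17]{Bry17} K.~Bryant, \emph{Slice implies mutant ribbon for odd $5$-stranded pretzel knots}, Algebr. Geom. Topol. \textbf{17} (2017).

\bibitem[CY25]{CY25} D.~Chen and H.~Yang, \emph{The flip symmetry on Khovanov homology}, preprint, 2025.

\bibitem[EH24]{EH24} B.~Elias and M.~Hogancamp, \emph{Drinfeld centralizers and Rouquier complexes}, arXiv:2412.20633.

\bibitem[Fox62]{Fox62} R.~H.~Fox, \emph{Some problems in knot theory}, Topology of 3-manifolds and related topics, Prentice-Hall, 1962.

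\bibitem[GH22]{GH22} E.~Gorsky and M.~Hogancamp, \emph{Hilbert schemes and $y$-ification of Khovanov--Rozansky homology}, Geom. Topol. \textbf{26} (2022).

\bibitem[GHM24]{GHM24} E.~Gorsky, M.~Hogancamp, and A.~Mellit, \emph{Tautological classes and symmetry in Khovanov--Rozansky homology}, Duke Math. J. \textbf{173} (2024).

\bibitem[GJ11]{GJ11} J.~Greene and S.~Jabuka, \emph{The slice-ribbon conjecture for $3$-stranded pretzel knots}, Amer. J. Math. \textbf{133} (2011).

\bibitem[HKL10]{HKL10} C.~Herald, P.~Kirk, and C.~Livingston, \emph{Metabelian representations, twisted Alexander polynomials, knot slicing, and mutation}, Math. Z. \textbf{265} (2010).

\bibitem[KSS82]{KSS82} A.~Kawauchi, T.~Shibuya, and S.~Suzuki, \emph{Descriptions on surfaces in four-space, I. Normal forms}, Math. Sem. Notes Kobe Univ. \textbf{10} (1982).

\bibitem[Kho00]{Kho00} M.~Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. \textbf{101} (2000).

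\bibitem[KWZ19]{KWZ19} A.~Kotelskiy, L.~Watson, and C.~Zibrowius, \emph{Immersed curves in Khovanov homology}, arXiv:1910.14584.

\bibitem[KWZ26]{KWZ26} A.~Kotelskiy, L.~Watson, and C.~Zibrowius, \emph{On mutation invariance in Khovanov homology}, arXiv:2602.23442.

\bibitem[Lec15]{Lec15} A.~G.~Lecuona, \emph{On the slice-ribbon conjecture for pretzel knots}, Algebr. Geom. Topol. \textbf{15} (2015).

\bibitem[Lee05]{Lee05} E.~S.~Lee, \emph{An endomorphism of the Khovanov invariant}, Adv. Math. \textbf{197} (2005).

\bibitem[Lon14]{Lon14} L.~Long, \emph{Slice ribbon conjecture, pretzel knots and mutation}, Ph.D. thesis, University of Texas at Austin, 2014.

\bibitem[Mil17]{Mil17} A.~N.~Miller, \emph{Distinguishing mutant pretzel knots in concordance}, J. Knot Theory Ramifications \textbf{26} (2017).

\bibitem[Pic20]{Pic20} L.~Piccirillo, \emph{The Conway knot is not slice}, Ann. of Math. \textbf{191} (2020).

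\bibitem[Ras10]{Ras10} J.~Rasmussen, \emph{Khovanov homology and the slice genus}, Invent. Math. \textbf{182} (2010).

\bibitem[San26]{San26} T.~Sano, \emph{A $y$-ification of Khovanov homology}, arXiv:2602.17435.

\bibitem[Yan26]{Yan26} H.~Yang, \emph{The flip symmetry on Khovanov--Rozansky homology}, arXiv:2609.18780.

\end{thebibliography}

\end{document}
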